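# Many Branes at Angles: Six Decide Supersymmetry, with One Exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any number of flat branes at arbitrary angles and velocities, and determine how many must be tested together to decide whether supersymmetry survives. In M-theory, and for type II D-branes without flux, a configuration is supersymmetric if every six of its branes are. Its unbroken supercharges are then already determined by five of them. Both numbers are sharp. With constant worldvolume fluxes there is exactly one class of exceptions, which we classify. It contains eight D9-branes that break supersymmetry although any seven preserve some. We also find the exact number for static D$p$-branes for each $p$, and for M2-branes.

## 1. Introduction

A flat brane preserves 16 of the 32 supercharges, and a set of branes preserves those which its members share. For two branes the conditions are well understood. Supersymmetric $SU(n)$ rotations were found in [1], and the fraction $3/16$ in [2]. Sheikh Jabbari [3] showed that the one-loop force between two D-branes at four angles vanishes under a linear relation among the angles. He also tabulated pairs preserving $1/2$, $1/4$, $3/16$, $1/8$ and $1/16$ of the supersymmetry. The static five-angle problem was solved in [4], and moving pairs were treated in [5].

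For more than two branes, orthogonal intersections were classified in [6]. At general angles, supersymmetric configurations have been described by calibrations and by groups that fix a spinor [5,7–9]. Ref. [5] asks how to characterise them and how to find the preserved fraction.

The two-brane test is not enough for this. Four orthogonal D3-branes can break supersymmetry although any three preserve some (see [10], and [11] for related models). One should therefore ask how many branes must be tested at once. This is a problem of Helly type; for common eigenvectors of general matrices see [12]. Counting dimensions gives the bound 17, which the two-brane results [4,5] lower to 10 for M5-branes. We know of no better bound in the literature. Here we find the exact answer.

A *configuration* is any nonempty set of flat branes, finite or infinite. Let $W$ be its space of common Killing spinors and $N=\dim W$, so that the preserved fraction is $N/32$. Let $m$ be the least number of its branes that already have the same $W$.

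**Theorem 1.** *Consider any mixture of M2-branes, M5-branes, waves, Kaluza–Klein monopoles and M9-branes, or any mixture of type IIA or of type IIB D-branes without flux. At arbitrary angles and velocities,*

$$m\le5\quad\text{if }N>0,\qquad\qquad m\le 6\quad\text{if }N=0. \tag{1}$$

*Both bounds are attained by D4-branes and by M5-branes.*

**Theorem 2.** *For D-branes with arbitrary constant abelian fluxes, (1) holds except for the reflection configurations of rank $6$, $7$ or $8$ defined in section 2. These exist, and they have $(m,N)=(6,2)$, $(7,1)$ and $(8,0)$ respectively.*

For a class of branes, let $h$ be the least number such that supersymmetry of all subsets of at most $h$ branes implies supersymmetry of the whole. Equivalently, $h$ is the largest size of a minimal non-supersymmetric configuration.

**Theorem 3.** *For static D$p$-branes without flux, put $q=\min(p,9-p)$. Then $h=2$ for $q\le2$, $h=4$ for $q=3$, and $h=6$ for $q=4$. For M2-branes in arbitrary motion, $h=5$.*

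As in [3–5], supersymmetry means the existence of a common solution of the projection conditions in flat space. We do not impose tadpole cancellation. We do not treat M5-branes with three-form flux, or type IIB mixtures of D-branes with NS-branes.

In section 2 we study D-branes with flux and prove Theorem 2. In section 3 we remove the flux and treat mixed and fixed dimensions. Section 4 gives the M-theory argument, and section 5 collects the results. The facts about spinors that we need are in the Appendix.

## 2. Many D-branes at angles in string theory

Call a family of subspaces $F_1,\dots,F_t$ *irredundant* if omitting any member enlarges the intersection. It then has *witnesses*: vectors $w_j$ with $w_j\in F_i$ exactly when $i\neq j$. We use the following elementary facts throughout.

* The witnesses are linearly independent modulo $\bigcap F_i$.
* Subfamilies of an irredundant family are irredundant, so each added member strictly lowers the dimension of the intersection.
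* If all the $F_i$ split along a fixed direct sum decomposition, each witness can be chosen in one summand.
* A smallest subfamily with a given intersection is irredundant.

Let $S,S'$ be the 16-dimensional spaces of left- and right-moving supersymmetry parameters. Put $K^\mu(\epsilon,\epsilon')=\bar\epsilon\Gamma^\mu\epsilon'$, normalised by $K^0=\epsilon^T\epsilon'$. For $\epsilon\ne0$ the vector $K(\epsilon)=K(\epsilon,\epsilon)$ is future null.

For a future null vector $k$, the spinors with $K(\epsilon)\in\mathbb Rk$ form the 8-dimensional space $S_k=\ker\Gamma_k$. It has a Euclidean product defined by $K(\epsilon,\epsilon')=\langle\epsilon,\epsilon'\rangle k$. The stabiliser $Spin(8)\ltimes\mathbb R^8$ of $k$ acts on $S_k$ through $SO(8)$.

A D-brane with constant subcritical flux $\mathcal F$ imposes [13,14]

$$\epsilon_R=g\,\epsilon_L,\qquad K(g\epsilon,g\epsilon')=M\,K(\epsilon,\epsilon'). \tag{2}$$

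Here $M$ is the orthochronous Lorentz transformation equal to $-1$ on the transverse space and to $(1-\mathcal F)/(1+\mathcal F)$ along the brane. The map $g$ is one of its two spinor lifts. For two branes of the same theory, $g_i^{-1}g_j\in Spin^0(9,1)$.

The Killing spinors of one brane form the graph of $g$. We identify $W$ with the subspace of $S$ on which all the $g_i$ agree. This is the fixed space of the group $G$ generated by the $g_i^{-1}g_j$.

**Lemma 1.** *If $W\neq0$, then one of the following holds.*

*(I) $W\subset S_k$ for some $k$.*

*(II) $N\in\{2,4,8,16\}$, and every nonzero $W\cap S_k$ has dimension $N/2$.*

*An irredundant family with $W\ne0$ and at least five members satisfies (I).*

*Proof.* Suppose (I) fails. Take any nonzero $\epsilon\in W$, and choose $\tilde\epsilon\in W$ such that $k=K(\epsilon)$ and $\tilde k=K(\tilde\epsilon)$ are not parallel. The group $G$ fixes both vectors, so it lies in $Spin(8)$. It fixes a spinor in each of the two half-spin representations $S_k$ and $S_{\tilde k}$. Lemma A1 gives (II).

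In this case (I) also fails for every subfamily. An irredundant family must then descend through the dimensions $16,8,4,2$, so it has at most four members. ∎

For a unit vector $n\in S_k$, write $r_n\epsilon=\epsilon-2\langle n,\epsilon\rangle n$.

**Definition.** A *reflection configuration* is one for which there are an isometry $g:S_k\to S'_{k'}$ and unit vectors $n_i\in S_k$ such that

$$g_i\big|_{S_k}=g\,r_{n_i}\qquad\text{for all }i. \tag{3}$$

Its *rank* $R$ is the dimension of the span of the normals $n_i$.

Two reflections with non-parallel normals agree exactly on the vectors orthogonal to both normals. This subspace of $S_k$ has dimension six, which excludes (II). Therefore, for $R\ge2$,

$$W=\{\epsilon\in S_k:\ \langle n_i,\epsilon\rangle=0\ \text{for all } i\},\qquad N=8-R,\qquad m=R. \tag{4}$$

**Lemma 2.** *An irredundant family of $t\ge6$ D-branes with $t+N\ge7$ is a reflection configuration of rank $t$.*

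*Proof.* Let $(\epsilon_j,\eta_j)\in S\oplus S'$ be witnesses. Omit any one brane if $N>0$, and any two if $N=0$. At least five remain, so the remaining family satisfies (I). It follows that $W$ and all the $\epsilon_j$ lie in a single $S_k$.

Any two of the branes agree on the witness of a third. By (2), the vector $k'=M_ik$ is therefore independent of $i$. The $g_i$ restrict to isometries $S_k\to S'_{k'}$, all with the same orientation.

Let $E\subset S_k\oplus S'_{k'}$ be spanned by the witnesses and the common Killing spinors. It has dimension $t+N$. Any two of these spanning vectors lie on the graph of some $g_i$, so $\langle\epsilon,\epsilon'\rangle=\langle\eta,\eta'\rangle$ throughout $E$. Thus $E$ is the graph of an isometry $g$ defined on a subspace of $S_k$, and $t+N$ is $7$ or $8$. Each $g_i$ agrees with $g$ on exactly a hyperplane of this subspace.

If $t+N=8$, then $g^{-1}g_i$ is orthogonal with a 7-dimensional fixed space, so it is a reflection. If $t+N=7$, extend $g$ to $S_k$ with orientation opposite to that of the $g_i$. Then $g^{-1}g_i$ has determinant $-1$ and fixes a 6-dimensional subspace, so it is again a reflection.

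Finally, $\langle n_i,\epsilon_j\rangle=0$ exactly when $i\neq j$. Hence the normals are independent. ∎

*Proof of the classification in Theorem 2.* If (1) fails, then $m\ge6$ and $m+N\ge7$. Choose $m$ branes that determine $W$. By Lemma 2 they satisfy (3), and

$$S_k=W\oplus\mathrm{span}(\epsilon_1,\dots,\epsilon_m).$$

Let $g'$ be any other brane of the configuration, and take $j\neq l$. By (4), the $m-2$ chosen branes other than $j,l$ agree exactly on $W\oplus\mathrm{span}(\epsilon_j,\epsilon_l)$, where they equal $g$. Together with $g'$ they make only $m-1$ branes, so their common space is larger than $W$. Hence $g'$ equals $g$ on $W$ and on some nonzero combination of $\epsilon_j$ and $\epsilon_l$.

In particular $M'k=k'$, and $O=g^{-1}g'$ is an orthogonal map of $S_k$ with determinant $-1$. The operator $O-1$ annihilates $W$, and the vectors $(O-1)\epsilon_j$ are pairwise linearly dependent. So $O-1$ has rank at most one, and $O$ is a reflection.

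The whole configuration therefore satisfies (3). By (4) its rank is $m$, and $N=8-m$. ∎

It remains to construct such configurations. Take D9-branes with magnetic flux in $\mathbb R^8$, and identify $S_k$ with the half-spin representation $S^+$ of $Spin(8)$. Fix a unit spinor $\psi\in S^+$. For $x\in\psi^\perp\cong\mathbb R^7$, set

$$\mathcal F_{ab}(x)=\psi^T\gamma_{ab}\,x,\qquad a,b=1,\dots,8. \tag{5}$$

These are the fluxes in the $\mathbf 7$ of the $Spin(7)$ that fixes $\psi$.

Write $x=u\tan\varphi$ with $|u|=1$. Both $\{\gamma_a\psi\}$ and $\{\gamma_au\}$ are orthonormal bases of $S^-$. The antisymmetric matrix $\mathcal F(u)$ is therefore also orthogonal, and all four flux angles equal $\varphi$. With a choice of sign convention for $\mathcal F$, the lift is [14]

$$g_x=e^{\varphi B},\qquad B=\sum_{a<b}\mathcal F_{ab}(u)\gamma_{ab}.$$

On $S^+$ the 28 matrices $\gamma_{ab}$ form an orthogonal basis of the antisymmetric matrices, each of squared norm 8. Expanding in this basis gives $B=4(\psi u^T-u\psi^T)$ on $S^+$. Thus $g_x$ rotates the $(\psi,u)$ plane through $-4\varphi$ and fixes its complement. In other words,

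$$g_x\big|_{S^+}=r_\psi\,r_{n(x)},\qquad n(x)=\frac{(1-|x|^2)\psi+2x}{1+|x|^2}. \tag{6}$$

Every set of fluxes (5) is therefore a reflection configuration, and every rank up to 8 occurs. T-duality along $x^9$ gives type IIA examples. This completes the proof of Theorem 2.

*Special cases*

a) Take $x=0,e_1,\dots,e_7$, with $e_a$ an orthonormal basis of $\psi^\perp$. One brane has no flux. In an octonionic basis, the other seven carry seven anticommuting complex structures with entries $0,\pm1$. The normals are orthonormal, so any $t\ge2$ of these branes preserve exactly $8-t$ supercharges. Any seven preserve one, and all eight preserve none.

b) Each pair in a) preserves $3/16$ of the supersymmetry. This is the equal-angle case of [2,3], so all the two-body one-loop forces vanish.

c) Any set of fluxes (5), however large, has all its seven-member subsets supersymmetric. It breaks supersymmetry exactly when the vectors $n(x)$ span $\mathbb R^8$.

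The classification also limits how badly supersymmetry can fail. Consider finitely many static branes on a torus, with magnetic fluxes only, energies $\mu_i$ and total energy $\mu$. The BPS bound reads $\mu\ge Z$, where $Z$ is the operator norm of $\sum_i\mu_ig_i$.

**Corollary.** *If every six of these branes are supersymmetric, then $Z\ge\frac34\mu$. The constant is sharp.*

*Proof.* A supersymmetric configuration has $Z=\mu$. Otherwise (3) holds, and

$$Z\ \ge\ \tfrac18\,\mathrm{tr}\sum_i\mu_i r_{n_i}=\tfrac34\mu .$$

For sharpness take a), with four copies of the brane without flux, so that the eight energies are equal. On $S^+$ we have $\sum g_i=6r_\psi$. On $S^-$, each $g_i^Tg_j$ with $i\neq j$ has eigenvalues $\pm i$ by (A.1), and so is antisymmetric. Hence $\sum g_i$ has norm $\sqrt8<6$ there, and $Z=\frac34\mu$. ∎

## 3. $(p,p')$ branes and branes of fixed dimension

We now set the fluxes to zero. For an oriented plane $\pi$, write $\gamma_\pi$ or $\Gamma_\pi$ for the Clifford product of an oriented orthonormal basis.

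Call a symmetric involution of $\mathbb R^8$ *balanced* if its $+1$ eigenspace $Z$ has dimension four. Every 4-plane in $\mathbb R^8$ gives a balanced involution of $S^+$. The space on which several such involutions agree is

$$\Big(\bigcap Z_i\Big)\oplus\Big(\bigcap Z_i^\perp\Big). \tag{7}$$

Their witnesses may therefore be chosen to be eigenvectors, each with a definite sign.

*Proof of (1) for D-branes without flux.* By Theorem 2, it is enough to exclude six branes that satisfy (3) with independent normals. Now $M_i$ is the reflection in the transverse plane $\pi_i$, and $g_i=\pm\Gamma_{\pi_i}$. We have $M_ik=k'$ and $M_i^2=1$.

* If $k'=k$, then $\pi_i\subset k^\perp$. On $S_k$, the map $g_i$ acts through the image $\bar\pi_i$ of $\pi_i$ in $k^\perp/k=\mathbb R^8$.
* If $k'\neq k$, then $M_i$ fixes $k+k'$ and reverses $k-k'$. So $\pi_i=\mathbb R(k-k')\oplus\bar\pi_i$, with $\bar\pi_i\subset\{k,k'\}^\perp=\mathbb R^8$. The common factor $\Gamma_{k-k'}$ can be dropped.

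In either case we obtain six operators $\gamma_{\bar\pi_i}$ on $S^+$. For $i\neq j$, the element $\gamma_{\bar\pi_i}^{-1}\gamma_{\bar\pi_j}\in Spin(8)$ acts on $S^+$ as $r_{n_i}r_{n_j}$, a nontrivial rotation of a single plane. By (A.1), it has no real eigenvalue on $\mathbb R^8$.

On $\mathbb R^8$ it is the product of the reflections in $\bar\pi_i$ and $\bar\pi_j$. Hence each of $\bar\pi_i,\bar\pi_i^\perp$ meets each of $\bar\pi_j,\bar\pi_j^\perp$ only in zero. This forces both planes to have dimension four, so all six operators are balanced involutions.

By (4), $N=2$. The six witnesses and a basis of $W$ give eight vectors with signs, and four of them have the same sign. These four are independent, and they lie in the corresponding eigenspace of at least two of the involutions. Those two involutions then coincide on $S^+$, contradicting the independence of the normals. ∎

Next consider static D$p$-branes of one dimension. In the rest frame $g_i=\gamma_{\pi_i}$ on $\mathbb R^{16}$, where $\pi_i\subset\mathbb R^9$ is now the spatial worldvolume. Since $\gamma_{\pi^\perp}=\pm\gamma_\pi$, the problems for $p$ and $9-p$ are the same, and we may take $p=q\le4$. A brane and its antibrane show that $h\geq2$.

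**$q=0,1$.** Two distinct oriented planes of this dimension never agree on a nonzero spinor. So $h=2$.

**$q=2$.** The description by complex lines is familiar [1,15], and we recall it because we need it below. If $\gamma_x\gamma_y\epsilon=\eta$ for orthonormal $x,y$, then

$$\gamma_y\epsilon=\gamma_x\eta. \tag{8}$$

This relation is linear in $(x,y)$, and for $\epsilon\ne0$ it implies $|x|=|y|$. In a supersymmetric family, the quarter turns $J_i$ of the planes therefore extend to one orthogonal complex structure $J$ on their span $\Sigma\cong\mathbb C^s$.

Conversely, suppose that such a $J$ exists. By the linearity of (8), the family is equivalent to $s$ orthogonal complex lines. These impose $s-1$ independent commuting projections, so

$$N=2^{5-s}. \tag{9}$$

The extension $J$ exists exactly when $J_ix\cdot J_jy=x\cdot y$ for all $x\in\pi_i$ and $y\in\pi_j$. This is a condition on pairs, so $h=2$.

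**$q=3$.** The operators of the planes $123,145,246,356$ agree, three at a time, on a 4-dimensional space. The product of the three commuting operators $g_1^{-1}g_i$ is $\pm1$, and we can choose the orientations to make it $-1$. This is the known four-brane example, and it gives $h\ge4$.

For the upper bound, put $L=\bigcap\pi_i$ and $\Sigma=\sum\pi_i$. Call the family *concurrent* if $L\neq0$. A concurrent family is a line times a family of 2-planes, so the case $q=2$ applies to it.

The vectors fixed by $G\subset Spin(9)$ form $L\oplus\Sigma^\perp$. Call its dimension $\rho$. If $0\neq\epsilon\in W$, the Hopf vector of $\epsilon$ (see the Appendix) is fixed, so $\rho\ge1$. If $\rho\ge2$, Lemma A1 gives

$$N=2(\rho-1)\in\{2,4,8,16\}.$$

If $\rho=1$, then either the family is concurrent with $N=2$, or $L=0$ and $\Sigma=\mathbb R^8$. The second case is impossible. We would have $\epsilon\in S^+$ and $\eta=g_i\epsilon\in S^-$, so the vector $\eta^T\gamma_a\epsilon$ in $\mathbb R^8$ would be nonzero. It would also be orthogonal to every $\pi_i$, since $g_i^T\gamma_a$ is antisymmetric for $a$ along $\pi_i$.

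Every supersymmetric family thus has $N\in\{2,4,8,16\}$, and a minimal non-supersymmetric one has at most five members. Suppose it has five. Its pairs, triples and quadruples then have $N=8,4,2$. From the values of $\rho$ and from (9) we find:

* each pair meets in a line $\ell_{ij}$;
* a triple spans 7 dimensions if concurrent, and 6 otherwise;
* a quadruple spans 9 dimensions if concurrent, and 7 otherwise.

There are three cases.

a) *Some quadruple is concurrent along a line $\ell$.* The fifth plane cannot contain $\ell$, because then pairwise supersymmetry would suffice. It meets the other four in lines that are independent modulo $\ell$. This is impossible for a 3-plane.

b) *No quadruple is concurrent, but some triple is.* Then all five planes lie in the span of that triple, which we take orthogonal to $e_8$ and $e_9$. The operators $\gamma_9g_i$ are balanced involutions on the $+1$ eigenspace of $\gamma_8$. By Lemma A1, every subfamily agrees there on exactly half of its $N$ dimensions, so the five involutions are irredundant.

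Three of the witnesses have the same sign. For the other two involutions, one summand of (7) then has dimension at least 3. For two balanced involutions the summands have equal dimension. So this pair agrees on at least 6 dimensions instead of 4, a contradiction.

c) *No triple is concurrent.* Each $\pi_i$ meets the span of any three others in a 2-plane. Its four distinct lines $\ell_{ij}$ therefore lie in one 2-plane $Q_i$. The $Q_i$ meet pairwise in distinct lines, so they all lie in the 3-space $T=Q_1+Q_2$.

Orient $T$ and let $\nu_i$ be a unit normal of $Q_i$ in $T$; this orients $Q_i$. Write $\pi_i=Q_i\wedge z_i$ with $z_i$ a unit vector orthogonal to $Q_i$. For a unit vector $\ell$ along $\ell_{ij}$ we have

$$\pi_i=\ell\wedge(\nu_i\times\ell)\wedge z_i,$$

and likewise for $\pi_j$. The pair condition for $q=2$ gives

$$z_i\cdot z_j=(\nu_i\times\ell)\cdot(\nu_j\times\ell)=\nu_i\cdot\nu_j .$$

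So the $z_i$ span at most three dimensions, and the five planes span at most six. This contradicts the fact that a quadruple spans seven.

Hence $h=4$.

**$q=4$.** We already have $h\le6$. For equality we use dependent projectors, as in [6]. Take

$$1234,\quad5678,\quad1256,\quad1278,\quad1357,\quad2457. \tag{10}$$

Any two of these planes share an even number of indices, so their operators commute. Every index occurs an even number of times, so the product of all six is $\pm1$. Choose the orientations to make it $-1$. Then $N=0$.

A product of two of the operators is a traceless monomial. So is a product of four, since it equals the product of the other two up to sign. Any five branes therefore impose four independent projections and have $N=1$, while any four have $N=2$. This gives $h=6$, and it attains both bounds in (1). The M-theory lift of (10) does the same for M5-branes.

## 4. SUSY arguments in M-theory

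Let $\Delta=\mathbb R^{32}$, with $\Gamma_0\Gamma_1\cdots\Gamma_{10}=1$. Each of the five objects imposes $\Gamma_\pi\epsilon=\epsilon$, where $\pi$ is its oriented transverse plane. The dimensions $d=1,4,5,8,9$ of $\pi$ correspond to the M9-brane, monopole, M5-brane, M2-brane and wave.

Define $K^M(\epsilon,\eta)=\epsilon^T\Gamma_0\Gamma^M\eta$. For $\epsilon\ne0$, the vector $K(\epsilon)$ is future timelike or null. It is parallel to a null vector $k$ exactly when $\epsilon\in\Delta_k=\ker\Gamma_k$. This division of spinors into two types is standard [5,16].

Applying $\Gamma_\pi$ to both arguments reflects $K$ in $\pi$. Consequently

$$U=\mathrm{span}\,K(W,W)$$

is orthogonal to every $\pi_i$. If $W\neq0$, then $U$ is a null line or contains a timelike vector.

Call $\pm1$, $\gamma_v$ for a unit vector $v$, and $\gamma_\pi$ for a 4-plane $\pi$ the *basic involutions* of $\mathbb R^{16}$. For a plane in $\mathbb R^9$ of any of the five dimensions above, $\pm\gamma_\pi$ is basic.

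When $U=\mathrm{span}(e_0,e_{10})$ we use the representation

$$\Gamma_a=\gamma_a\otimes\sigma_3\ \ (a\le9),\qquad\Gamma_{10}=1\otimes\sigma_1,\qquad\Gamma_0=1\otimes i\sigma_2 .$$

For $\epsilon=(x,y)\in\mathbb R^{16}\oplus\mathbb R^{16}$ this gives

$$K^0=|x|^2+|y|^2,\qquad K^{10}=|x|^2-|y|^2,\qquad K^a=-2x^T\gamma_ay. \tag{11}$$

Each brane acts as $(\tau,\pm\tau)$ with $\tau$ basic. Thus $W=X\oplus Y$, and both summands are nonzero.

**Lemma 3.** *Take an irredundant family of $t$ branes with $N>0$.*

*(a) If $t\ge3$ and $\dim U\ge3$, then $N\le2(5-t)$.*

*(b) If $t\ge4$ and $\dim U=2$, then $t+c\le5$, where $c=\min(\dim X,\dim Y)$.*

*Proof.* (a) All the $\pi_i$ lie in a common $\mathbb R^8$. As a module for its Clifford algebra, $\Delta$ is two copies of $\mathbb R^{16}$. The branes act on each copy by the same irredundant family of basic involutions. Apply Lemma A2.

(b) Suppose that $t+c\ge6$. Omitting brane $l$ leaves a space $X_l\oplus Y_l$ of dimension at least $2c+1>2(6-t)$. By (a), its space $U$ is still two-dimensional. So (11) gives $X_l^T\gamma_aY_l=0$ for all $a$.

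Fix nonzero $x\in X$ and $y\in Y$. Let $v$ be the Hopf vector of $x$, and let $S^\pm$ be the eigenspaces of $\gamma_v$. The spinors $\gamma_ax$ with $a$ orthogonal to $v$ span $S^-$, so $Y_l\subset S^+$. In particular $y$ has the same Hopf vector, and by symmetry $X_l\subset S^+$. Each witness may thus be chosen in the first or the second copy of $S^+$. Let $P$ and $Q$ be the two corresponding sets of indices.

Since $\tau_l$ fixes $x$, it is either the identity or balanced on $S^+$. In the first case, brane $l$ is the identity on both copies of $S^+$, because it fixes $y$. It would then fix its own witness. So $\tau_l$ is balanced. Its fixed space in the first copy is a 4-plane $Z_l$, and in the second copy it is $Z_l$ or $Z_l^\perp$.

If $|P|\ge t-1$, some $Z_l$ contains $X$ and $t-1$ witnesses. This gives $c+t-1\le4$, a contradiction. The same argument applies to $Q$. Hence $|P|,|Q|\ge2$.

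Take two branes in $Q$. Both of their planes $Z_l$ contain $X$ and the witnesses in $P$. If these span four dimensions, the two planes coincide. The fixed spaces in the second copy then coincide too, since both contain $y$. This contradicts the existence of their witnesses.

Therefore $c+|P|\le3$, and likewise $c+|Q|\le3$. Adding gives $t+2c\le6$, which is incompatible with $t+c\ge6$ and $c\ge1$. ∎

*Proof of (1) in M-theory.* If (1) fails, there are six irredundant branes with a common Killing spinor $\epsilon_0\neq0$. Let $\epsilon_1,\dots,\epsilon_6$ be witnesses. Write $W_j,U_j$ and $W_{jl},U_{jl}$ for the spaces obtained by omitting one or two branes.

Lemma 3 with $t=5$ shows that every $U_j$ is a line. It must be the line through $K(\epsilon_0)$.

Suppose first that $k=K(\epsilon_0)$ is null. Then all the witnesses lie in $\Delta_k$. The branes act on $\Delta_k\cong\mathbb R^{16}$ as basic involutions, through the images of their planes in $k^\perp/k=\mathbb R^9$. They form an irredundant family of six with a common fixed vector, contrary to Lemma A2.

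So $K(\epsilon_0)$ is timelike, and we take it along $e_0$. Since $\dim W_{jl}\ge3$, Lemma 3(a) with $t=4$ gives $\dim U_{jl}\le2$.

Suppose that $U_{jl}=\mathrm{span}(e_0,e_{10})$, and write $W_{jl}=X\oplus Y$. On the subspace $W_j$ we have $K^{10}=0$, so $|x|=|y|$ by (11). Both projections of $W_j$ are therefore injective, and $c\ge\dim W_j\ge2$. This contradicts Lemma 3(b).

Hence $U_{jl}=\mathbb Re_0$ for all $j,l$. The spatial components of $K$ thus vanish on the span of $\epsilon_0,\dots,\epsilon_6$. Regard $\Gamma_0$ as a complex structure on $\Delta$. By Lemma A3, the complex span of these seven spinors has dimension at most five.

We now bound the same dimension from below. A brane is complex linear if $d$ is even, and antilinear if $d$ is odd. The witness of a linear brane lies outside the complex span of the other six spinors, because the brane fixes that span.

Let $b$ be the number of antilinear branes. If $b>0$, choose one of them. It fixes $\epsilon_0$ and the witnesses of the other $b-1$ antilinear branes. Real-independent fixed vectors of an antilinear map are complex-independent. The complex span therefore has dimension at least $(6-b)+b=6$, also when $b=0$. This contradiction completes the proof of Theorem 1. ∎

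It remains to treat M2-branes. Consider a supersymmetric family of them. If $U$ is a null line, each brane acts on $\Delta_k$ as $\gamma_v$, where $v$ is the Hopf vector of a common spinor. So $N=8$.

Otherwise the branes are static in some frame, and (8) applies with $\eta=-\Gamma_0\epsilon$. They are then complex lines spanning $\mathbb C^s$, and they impose $s$ commuting projections. These are independent for $s\le4$, giving $N=2^{5-s}$. For $s=5$ the product of the five operators is $\pm1$, so $N$ is $2$ or $0$.

Supersymmetric M2 families thus have $N\in\{2,4,8,16\}$, and $h\le5$. Five orthogonal membranes whose operators have product $-1$ attain this bound. This completes the proof of Theorem 3.

## 5. Summary

We list the classes of branes by the exact number $h$ that must be tested together. Fluxes are zero except in v).

*i) Two branes.* Static D$p$-branes of one dimension $p\in\{0,1,2,7,8,9\}$. Here the two-brane conditions of [3] decide the problem for any number of branes.

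*ii) Four branes.* Static D3-branes, or static D6-branes.

*iii) Five branes.* M2-branes in arbitrary motion.

*iv) Six branes.* Static D4-branes, or static D5-branes. Also, in arbitrary motion: M5-branes, all mixtures of $(p,p')$ D-branes, and all mixtures of the five M-theory objects. If the configuration is supersymmetric, five of its members determine all its supercharges.

*v) Eight branes.* D-branes with constant fluxes. Six suffice except for reflection configurations of rank 8. There is no minimal non-supersymmetric configuration of exactly seven D-branes, or of more than eight.

The theorems allow infinite configurations. They therefore also apply to the tangent planes and local fluxes of curved branes in flat space.

We end with a remark that is not part of the proofs. In the eight-brane example, a worldsheet with at most seven boundaries sees only a supersymmetric set of branes. If the vacuum amplitudes of supersymmetric configurations vanish, as expected, the first possible contribution to its vacuum energy has eight boundaries and is of order $g_s^6$. We have not computed that amplitude.

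## Appendix: Spinor lemmas

We use standard facts about triality, octonions and pure spinors, for which see [17].

Suppose that an element of $Spin(8)$ has rotation angles $a_1,\dots,a_4$ in one of the three 8-dimensional representations. Its eigenvalues in the other two are then of the form $\pm\exp\frac i2(\pm a_1\pm\dots\pm a_4)$. In particular,

$$\text{angles }(\alpha,0,0,0)\text{ on }S^+\quad\Longrightarrow\quad\text{eigenvalues of the form }\pm e^{\pm i\alpha/2}\text{ on }\mathbb R^8\text{ and }S^-. \tag{A.1}$$

**Lemma A1.** *Suppose that $G\subset Spin(8)$ fixes a nonzero vector in two of the three 8-dimensional representations. Then its fixed spaces in all three have the same dimension $\delta\in\{1,2,4,8\}$.*

*Proof.* The stabiliser of the two vectors is $G_2=\mathrm{Aut}\,\mathbb O$, and all three representations restrict to $\mathbb O$. The fixed points of a group of automorphisms form a subalgebra. By Hurwitz's theorem its dimension is $1,2,4$ or $8$. ∎

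Let $\gamma_1,\dots,\gamma_9$ be the real symmetric $16\times16$ gamma matrices. For a unit spinor $\epsilon$, the *Hopf vector* $v_a=\epsilon^T\gamma_a\epsilon$ has unit length and satisfies $\gamma_v\epsilon=\epsilon$.

If a basic involution fixes $\epsilon$, then $v$ has no component along any direction whose gamma matrix anticommutes with it. The involution is therefore $1$, or $\gamma_v$, or $\gamma_\pi$ with $\pi\perp v$.

**Lemma A2.** *Suppose that an irredundant family of $t\ge3$ basic involutions has common fixed space $W'\neq0$. Then $t+\dim W'\le5$.*

*Proof.* Let $v$ be the Hopf vector of a spinor in $W'$. All members commute with $\gamma_v$, so the witnesses can be chosen in its eigenspaces $S^\pm$.

Suppose that $W'$ and all the witnesses lie in $S^+$. No member is then the identity on $S^+$, so each is balanced. Its 4-dimensional fixed space contains $W'$ and $t-1$ witnesses, which gives the claim.

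Otherwise some $t-1$ members have a common fixed vector in $S^-$ as well as in $S^+$. None of them is $\gamma_v$, so they lie in $Spin(8)$, and Lemma A1 applies to all their subfamilies. One member has $\delta=4$, and each further member at least halves $\delta$. So these $t-1$ members have $\delta\le2^{4-t}$.

If $W'\subset S^+$, it follows that $\dim W'\le2^{4-t}$. If not, the same argument applies to all $t$ members and gives $\dim W'\le2\cdot2^{3-t}$, which is the same bound. Thus either $t=3$ and $\dim W'\le2$, or $t=4$ and $\dim W'=1$. ∎

**Lemma A3.** *Suppose that $K^a$ vanishes on a real subspace $E\subset\Delta$ for $a=1,\dots,10$. Then the complex span of $E$ has dimension at most five.*

*Proof.* With the complex structure $\Gamma_0$, the space $\Delta$ is the Weyl representation $\mathbf{16}$ of $Spin(10)$. The $K^a$ are the real parts of the invariant symmetric complex pairing $\beta:\mathbf{16}\times\mathbf{16}\to\mathbb C^{10}$.

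The Fierz identity says that $\beta(\epsilon,\epsilon)$ is a complex null vector, so its real and imaginary parts have equal length. Hence $\beta(\epsilon,\epsilon)=0$ on $E$. By polarisation, $\beta$ vanishes on the complex span of $E$, which therefore consists of pure spinors.

Write $\mathbf{16}=\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$ of $\mathbb C^5$, in such a way that one of these pure spinors is $1$. For any other element $\eta$ of the span, $\beta(1,\eta)=0$ removes the 4-form part. Then $\beta(\eta,\eta)=0$ says that the 2-form part $\omega$ obeys $\omega\wedge\omega=0$.

In a linear space of decomposable 2-forms, the corresponding planes meet pairwise. They either share a line or lie in a common 3-space, so such a linear space has dimension at most four. Including $1$ gives at most five. ∎
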